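# Classification of multiphase solutions for a nonlocal nonlinear Schrödinger equation with focusing nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract**

All multiphase solutions of the focusing nonlocal nonlinear Schrödinger equation are determined, with no commensurability assumption on the wavenumbers. We prove that a nonsingular solution is a quotient of two finite sums of exponentials in $x$ exactly when it is an almost periodic finite-gap potential, and that all such solutions are given by one determinantal formula. Its parameters are $2n$ interlacing real numbers and a point of a product of $n$ three-spheres, on which the flow is linear. The solutions carry up to $2n$ independent frequencies, and Matsuno's $n$-phase solution with its Galilean boosts forms a subfamily of codimension $2n-2$. We then give a necessary and sufficient condition for an invariant torus to be free of singularities. For $n=2$ it says that three explicit lengths do not form a triangle. Finally, a multiphase solution is shown to be either unbounded, or global with all derivatives bounded.

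## 1. Introduction

### 1.1. Nonlocal nonlinear Schrödinger equation

This paper concerns the equation

$$ {\rm i}u_t=u_{xx}-{\rm i}u(1-{\rm i}H)(|u|^2)_x, \tag{1.1}$$

where the Hilbert transform acts by $He^{{\rm i}\kappa x}={\rm i}\,{\rm sgn}(\kappa)e^{{\rm i}\kappa x}$. It is also called the focusing Calogero–Moser, or Calogero–Sutherland, derivative NLS equation. Abanov, Bettelheim and Wiegmann [1] obtained it as a continuum limit, and gave multiphase solutions of a related bidirectional Benjamin–Ono equation. Gérard and Lenzmann [2] studied its Lax pair and proved that its multisolitons have growing Sobolev norms.

Matsuno [3] constructed an $N$-phase solution with arbitrary wavenumbers from the sum of a Cauchy matrix and a diagonal matrix. He treated its nonsingularity by the method of [4], and asked about global existence and norm growth for multiphase solutions. Later, Chen and Pelinovsky [5] found periodic travelling waves and breathers on zero and nonzero backgrounds, and Sun [6] constructed dark multisolitons.

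More is known for spatially periodic solutions. Badreddine [7] described the periodic finite-gap potentials as rational functions whose coefficients obey nonlinear constraints, and built Birkhoff coordinates for the defocusing equation [8]. Chen and Lenzmann [9] showed that periodic finite-gap solutions of (1.1) can blow up. They reduced blow-up to the occurrence of a unimodular eigenvalue of a contraction (see also [10]), and decided when it happens within a one-pole family. These works use the shift operator on the Hardy space of the circle, which is not available for incommensurate wavenumbers. For the Benjamin–Ono equation, Moll [11] proved that the known quasi-periodic multiphase solutions are finite-gap.

To our knowledge, neither a complete list of the multiphase solutions of (1.1) nor a sharp condition on their spectral parameters for nonsingularity has been given. We supply both. The class of solutions is defined without any ansatz for the coefficients.

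**Definition 1.1.** A *multiphase solution* on an open time interval $J$ is a nonzero solution $u=g/f$ of (1.1) with the following properties. The functions $f$ and $g$ are finite sums $\sum_\kappa a_\kappa(t)e^{{\rm i}\kappa x}$, with fixed real $\kappa$ and real-analytic coefficients, and $\inf_{x\in\mathbb R}|f(x,t)|>0$ for each $t\in J$.

### 1.2. Integrability

Let $\mathcal W$ be the algebra of sums $w=\sum_{\kappa\in\mathbb R}\hat w(\kappa)e^{{\rm i}\kappa x}$ with $\sum|\hat w(\kappa)|<\infty$. Let $\mathcal W^\infty$ consist of those $w$ whose derivatives all lie in $\mathcal W$. By Wiener's lemma, an element of $\mathcal W$ that is bounded away from zero is invertible in $\mathcal W$ [12]. Hence every multiphase solution belongs to $C^1(J;\mathcal W^\infty)$.

We write ${\rm spec}\,w=\{\kappa:\hat w(\kappa)\ne0\}$, $M(w)=\hat w(0)$ and $\langle v,w\rangle=M(v\bar w)$. The projection onto the frequencies $\kappa\ge0$ is $\Pi$, and $\mathcal W_+=\Pi\mathcal W$. Elements of $\mathcal W_+$ extend to bounded holomorphic functions in ${\rm Im}\,x>0$, and $M$ is multiplicative on $\mathcal W_+$.

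With $D=-{\rm i}\partial_x$ and $T=-{\rm i}\partial_t$, define the symmetric operators

$$Lw=Dw-u\Pi(\bar uw),\qquad Bw=D^2w-2uD\Pi(\bar uw). \tag{1.2}$$

Equation (1.1) then reads $Tu=Bu$. The next lemma is the Lax pair of [2, 3, 13]. Appendix A verifies it in the present setting.

**Lemma 1.1.** *Let $u,w\in C^1(J;\mathcal W^\infty)$ satisfy $Tu=Bu$ and $Tw=Bw$. Then $T(Lw)=B(Lw)$. The inner product of two solutions of $Tw=Bw$ is constant in time.*

We say that $u\in\mathcal W^\infty$ has *$n$ gaps* if $u,Lu,L^2u,\dots$ span a space of dimension $n$.

### 1.3. Outline of the paper

Section 2 states and proves the classification, the nonsingularity criterion and the long-time dichotomy. Section 3 writes out the cases $n=1,2$. Section 4 recovers the solution of [3] and the periodic solutions as reductions. Section 5 lists what remains open. Three elementary lemmas are proved in the appendices.

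### 1.4. Notations

A bar denotes complex conjugation, and an asterisk the conjugate transpose. Vectors are columns.

**1) Spectral parameters.** These are real numbers

$$q_1<p_1<q_2<p_2<\dots<q_n<p_n. \tag{1.3}$$

Put $k_j=p_j-q_j$, $\mu=\sum k_j$, $Q={\rm diag}(q_j)$ and $P={\rm diag}(p_j)$. Define $c_j,d_j>0$ and a matrix $W$ by

$$c_j^2=k_j\prod_{l\ne j}\frac{q_j-p_l}{q_j-q_l},\qquad d_j^2=k_j\prod_{l\ne j}\frac{p_j-q_l}{p_j-p_l},\qquad W_{jl}=\frac{d_jc_l}{p_j-q_l}. \tag{1.4}$$

Set $R=Q+cc^T$ and

$$\Delta(z)=\prod_l\frac{z-p_l}{z-q_l}=1-\sum_l\frac{c_l^2}{z-q_l}.$$

The relations $\Delta(p_j)=0$ give $Wc=d$ and $WR=PW$. The rows of $W$ are therefore eigenvectors of $R$ with distinct eigenvalues, and their squared norms are $d_j^2\Delta'(p_j)=1$. Thus $W$ is orthogonal and $R=W^TPW$.

Conversely, let $q_1<\dots<q_n$ and $c_j>0$ be arbitrary. The eigenvalues $p_j$ of $Q+cc^T$ are the zeros of $1-\sum c_l^2/(z-q_l)$, so they satisfy (1.3), and $c$ is given by (1.4).

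**2) Amplitude parameters.** These are pairs $(\alpha_j,\beta_j)\in\mathbb C^2$ with $|\alpha_j|^2+|\beta_j|^2=1$, that is, a point of $(S^3)^n$. They define a lower triangular matrix $A$ and a vector $\eta$ by

$$A_{jj}=\alpha_j,\qquad A_{jl}=-\beta_j\bar\beta_l\prod_{l<m<j}\bar\alpha_m\quad(j>l),\qquad \eta_j=\beta_j\prod_{m<j}\bar\alpha_m. \tag{1.5}$$

Up to conventions, $A$ is the classical Takenaka–Malmquist matrix of a compressed shift [14].

**3) Phases and tori.** With $\theta(\lambda)=\lambda x+\lambda^2t$, put

$$A(x,t)=e^{{\rm i}\theta(P)}Ae^{-{\rm i}\theta(Q)},\qquad \eta(x,t)=e^{{\rm i}\theta(P)}\eta. \tag{1.6}$$

This is the same as replacing the parameters in (1.5) by

$$\alpha_je^{{\rm i}\xi_j},\qquad \beta_j\exp{\rm i}\Big(\theta(p_j)+\sum_{l<j}\xi_l\Big),\qquad\text{where }\xi_j=\theta(p_j)-\theta(q_j). \tag{1.7}$$

For $r\in[0,1]^n$, let $\mathbb T_r$ be the torus $|\alpha_j|=r_j$ $(1\le j\le n)$. Reading (1.7) with arbitrary angles shows that $\mathbb T_r$ is one orbit of the maps $(A,\eta)\mapsto(UAV^*,U\eta)$, with $U,V$ diagonal and unitary. We call $\mathbb T_r$ *nonsingular* if $\det(W-A)\ne0$ at all of its points.

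## 2. Multiphase solutions

The main results are the following three theorems.

**Theorem 2.1.** *For a nonzero function $u$ on $\mathbb R\times J$, the following are equivalent.*

*(a) $u$ is a multiphase solution.*

*(b) $u\in C^1(J;\mathcal W^\infty)$ solves (1.1) and has finitely many gaps at some time.*

*(c) For some $n$, some spectral parameters (1.3) and some $(\alpha,\beta)\in(S^3)^n$,*

$$u=c^T\big(W-A(x,t)\big)^{-1}\eta(x,t), \tag{2.1}$$

*where the tau-function $f=\det(W-A(x,t))$ satisfies*

$$\inf_{x\in\mathbb R}|f(x,t)|>0\qquad\text{for each }t\in J. \tag{2.2}$$

*The parameters in (c) are uniquely determined by $u$ at any one time. The solution has exactly $n$ gaps at all times, and*

$$|u|^2=\mu-{\rm i}\,\partial_x\ln(\bar f/f). \tag{2.3}$$

**Theorem 2.2.** *Let $A$ belong to $\mathbb T_r$. The torus $\mathbb T_r$ is nonsingular if and only if there are real diagonal matrices $X,Y$ such that*

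$$A^*YA<X<W^TYW \tag{2.4}$$

*in the sense of Hermitian forms.*

**Theorem 2.3.** *Extend a multiphase solution by (2.1) to the largest interval $J$ on which (2.2) holds. Then exactly one of the following occurs.*

*(i) $J=\mathbb R$, $\inf_{\mathbb R^2}|f|>0$, and $u$ and all its derivatives are bounded on $\mathbb R^2$.*

*(ii) $u$ is unbounded on $\mathbb R\times J$.*

*Condition (2.4) implies (i). It is equivalent to (i) if the $2n$ vectors $(p_j,p_j^2)$, $(q_j,q_j^2)$ are linearly independent over $\mathbb Q$. If the numbers $p_j,q_j$ themselves are linearly independent over $\mathbb Q$, then (2.4) is equivalent to (2.2) at any single time.*

**Remark 2.1.** For almost every choice of spectral parameters, the multiphase solutions are therefore exactly the points of the tori that satisfy (2.4). This condition is a linear matrix inequality in $2n$ real unknowns. Case (ii) does occur for special parameters, as the periodic examples of [9] show.

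### 2.1. Linearization

We first describe the matrices (1.5) intrinsically. For $a\in\mathbb C^n$ and $y_0\in\mathbb C$, consider the recursion

$$\begin{pmatrix}b_j\\ y_j\end{pmatrix}=\begin{pmatrix}\alpha_j&\beta_j\\-\bar\beta_j&\bar\alpha_j\end{pmatrix}\begin{pmatrix}a_j\\ y_{j-1}\end{pmatrix},\qquad j=1,\dots,n. \tag{2.5}$$

**Lemma 2.1.** *The recursion gives $b=Aa+y_0\eta$ and $\|b\|^2+|y_n|^2=\|a\|^2+|y_0|^2$. Formula (1.5) is a bijection from $(S^3)^n$ onto the set of pairs $(A,\eta)$ with $A$ lower triangular and $AA^*+\eta\eta^*=I$.*

The proof is in appendix B.

Next, let $\partial$ stand for either $D$ or $T$. Put

$$(Q_D,R_D)=(Q,R),\qquad (Q_T,R_T)=(Q^2,R^2),\qquad C_\partial=R_\partial-Q_\partial.$$

The proof of theorem 2.1 passes between three systems, for vectors $e,\zeta$ and matrices $\sigma,Z$:

$$\partial e=(Q_\partial+\sigma C_\partial)e, \tag{2.6}$$

$$\partial\sigma=Q_\partial\sigma-\sigma R_\partial+\sigma C_\partial\sigma, \tag{2.7}$$

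$$\partial Z=R_\partial Z-ZQ_\partial,\qquad \partial\zeta=R_\partial\zeta. \tag{2.8}$$

The last system is linear. Its general solution is $Z=W^TA(x,t)$, $\zeta=W^T\eta(x,t)$, with arbitrary constant $A$ and $\eta$ in (1.6).

**Lemma 2.2.** *Let $e$ have entries in $\mathcal W^\infty$, and put $u=c^Te$ and $\sigma=\Pi(ee^*)$. Then (2.6) for $\partial=D$ is equivalent to $Le=Qe$. If (2.6) and (2.7) hold for $\partial=D$, then $Be=(Q_T+\sigma C_T)e$.*

**Proof.** Since $\bar ue=ee^*c$, we have $\Pi(\bar ue)=\sigma c$. Also $u\sigma c=\sigma C_De$, which gives the first claim.

Let $s=c^T\sigma c=\Pi|u|^2$. By (2.6) and (2.7),

$$Du=c^TQe+su,\qquad D(\sigma c)=Q\sigma c-\sigma Rc+s\sigma c.$$

Differentiating $De=Qe+u\sigma c$ and using these relations, we find

$$Be=D^2e-2uD(\sigma c)=Q^2e+(c^TQe)\,\sigma c+u\,\sigma Rc=Q^2e+\sigma(C_DQ+RC_D)e.$$

Finally, $C_DQ+RC_D=R^2-Q^2$. $\Box$

### 2.2. Proof of theorem 2.1

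#### 2.2.1. Proof that (c) implies (a) and (b)

Put $Z=W^TA(x,t)$, $\zeta=W^T\eta(x,t)$, $\sigma=(I-Z)^{-1}$ and $e=\sigma\zeta$, so that $u=c^Te$. By (2.2), the entries of $\sigma$ lie in $C^1(J;\mathcal W^\infty)$. By lemma 2.1, $ZZ^*+\zeta\zeta^*=I$, and hence $\|Z\|\le1$.

The frequencies of $Z$ are the numbers $p_j-q_l$ with $j\ge l$, which are positive. For $0<\varepsilon<1$, the series $(I-\varepsilon Z)^{-1}=\sum_k\varepsilon^kZ^k$ therefore has mean $I$ and no negative frequencies. As $\varepsilon\to1$ it tends to $\sigma$ uniformly in $x$, because $\sigma$ is bounded. So $\sigma$ has entries in $\mathcal W_+$, and $M(\sigma)=I$.

Using $\sigma Z=Z\sigma=\sigma-I$, we obtain

$$ee^*=\sigma(I-ZZ^*)\sigma^*=\sigma+\sigma^*-I. \tag{2.9}$$

Thus $\sigma=\Pi(ee^*)$, and the functions $e_j$ are orthonormal.

Substituting (2.8) into $\partial\sigma=\sigma(\partial Z)\sigma$ gives (2.7). Then $\partial e=(\partial\sigma)\zeta+\sigma R_\partial\zeta$ gives (2.6). By lemma 2.2, $Le=Qe$ and $Te=Be$. Hence $Tu=Bu$. The $q_j$ are distinct and no $c_j$ vanishes, so $u=\sum c_je_j$ has exactly $n$ gaps. This proves (b), and (a) follows from Cramer's rule.

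At any one time, $u$ determines the eigenvalues $q_j$ and its eigencomponents $c_je_j$. These determine $c$, $e$, $\sigma$, $Z$ and $\zeta$, so the parameters are unique by lemma 2.1. Lastly,

$$Df/f=-{\rm tr}(\sigma DZ)=-{\rm tr}\big((\sigma-I)C_D\big)=\mu-\Pi|u|^2. \tag{2.10}$$

Since $M(|u|^2)=c^Tc=\mu$, we have $|u|^2=2\,{\rm Re}\,\Pi|u|^2-\mu$. This yields (2.3). $\Box$

#### 2.2.2. Proof that (b) implies (c)

Suppose that $u$ has $n$ gaps at time $t_0$. On the span of the $L^ku$, the operator $L$ is symmetric and has a cyclic vector. It therefore has simple real eigenvalues $q_1<\dots<q_n$ there.

Let $\pi_j$ be the Lagrange interpolation polynomials for these nodes. By lemma 1.1, the functions $\pi_j(L)u$ and $\prod_l(L-q_l)u$ solve $Tw=Bw$ and have constant inner products. The last function vanishes at $t_0$, and so it vanishes at all times.

Put $c_j=\|\pi_j(L)u\|>0$ and $e_j=\pi_j(L)u/c_j$. Throughout $J$ we have

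$$u=c^Te,\qquad M(ee^*)=I,\qquad Le=Qe,\qquad Te=Be.$$

Let $p_j$ be the eigenvalues of $Q+cc^T$, and put $\sigma=\Pi(ee^*)$. Then $M(\sigma)=I$ and $ee^*=\sigma+\sigma^*-I$.

We claim that (2.6) implies (2.7), for either choice of $\partial$. Let $N$ be the right-hand side of (2.7). Since $\partial(e^*)=-(\partial e)^*$,

$$\partial(ee^*)=(Q_\partial+\sigma C_\partial)(\sigma+\sigma^*-I)-(\sigma+\sigma^*-I)(Q_\partial+C_\partial\sigma^*)=N-N^*.$$

The mixed terms $\sigma C_\partial\sigma^*$ have cancelled. The matrix $N$ has entries in $\mathcal W_+$ and mean $Q_\partial-R_\partial+C_\partial=0$. Applying $\Pi$ gives $\partial\sigma=N$, as claimed.

By lemma 2.2, (2.6) holds for $D$, and hence so does (2.7). The same lemma then gives (2.6) for $T$, and hence (2.7) for $T$.

The inequality $\sigma+\sigma^*\ge I$ shows that $\sigma$ is invertible, with $\|\sigma^{-1}\|\le2$. Put $Z=I-\sigma^{-1}$ and $\zeta=\sigma^{-1}e$. Then

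$$\partial Z=\sigma^{-1}Q_\partial-R_\partial\sigma^{-1}+C_\partial=R_\partial Z-ZQ_\partial,$$

$$\partial\zeta=-(\partial Z)e+(I-Z)Q_\partial e+C_\partial e=R_\partial\zeta,$$

$$\zeta\zeta^*=\sigma^{-1}(\sigma+\sigma^*-I)(\sigma^*)^{-1}=I-ZZ^*.$$

Hence $WZ$ and $W\zeta$ have the form (1.6), with $AA^*+\eta\eta^*=I$.

It remains to show that $A$ is lower triangular. In ${\rm Im}\,x>0$, the matrix $\sigma$ is the Poisson integral of its boundary values, so $\sigma+\sigma^*\ge I$ holds there too. The identity $(I-Z)\sigma=I$ extends analytically, and therefore $Z$ is bounded in the upper half-plane. The $(j,l)$ entry of $WZ$ is $A_{jl}$ times an exponential of frequency $p_j-q_l$. This frequency is negative for $j<l$, so $A_{jl}=0$ for $j<l$.

Lemma 2.1 now supplies $(\alpha,\beta)$, and $u=c^T\sigma\zeta$ is (2.1). Condition (2.2) follows from $|f|=1/|\det\sigma|$. $\Box$

#### 2.2.3. Proof that (a) implies (b)

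In this subsection, $f$ and $g$ are the sums of definition 1.1. We shall confine the functions $L^ku$, after multiplication by one fixed function, to a finite set of frequencies. For rational potentials, invariant spaces of this kind appear in [2, 7].

*Step 1: preparation.* Discard the coefficients of $f$ and $g$ that vanish identically, and shrink $J$ so that the moduli of the others are bounded above and away from zero. Choose $\ell>0$ so that, in both $f$ and $g$, one term exceeds twice the sum of the moduli of the others when $|{\rm Im}\,x|\ge\ell$. This is the lowest-frequency term for ${\rm Im}\,x\ge\ell$ and the highest for ${\rm Im}\,x\le-\ell$.

Let $\kappa_0$ be the lowest frequency of $g$ minus that of $f$, and let $\kappa_1$ be the same difference for the highest frequencies. Let $\Gamma$ be the additive semigroup generated by $0$ and the positive differences of frequencies within $f$ and within $g$. It has finitely many points in each bounded interval. For ${\rm Im}\,x\ge\ell$, the functions $u$ and $1/u$ have absolutely convergent expansions with frequencies in $\kappa_0+\Gamma$ and $-\kappa_0+\Gamma$, respectively.

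For fixed $t$, choose a segment $x_0+{\rm i}[-\ell,\ell]$ on which $f\ne0$, and translate it by almost periods of $f$. This gives vertical segments at real abscissae $x_j$ $(j\in\mathbb Z)$, with $x_j\to\pm\infty$ and bounded spacing, on which $|f|$ has a common positive lower bound.

Call $t$ *generic* if the complex curve $fg=0$ is locally a holomorphic graph $x=\chi(t)$ at each of its points above $t$. Only countably many $t$ are not generic. Near such a point, $u$ is an integer power of $x-\chi(t)$ times a nonvanishing holomorphic function. So at a pole $\chi$ of order $m\ge1$,

$$\frac{D^2u-Tu}{u}=-\frac{m(m+1)}{(x-\chi)^2}+O\Big(\frac1{x-\chi}\Big). \tag{2.11}$$

*Step 2: the frequencies are discrete.* Let $s=\Pi|u|^2$. Equation (1.1) says that

$$2Ds=(D^2u-Tu)/u. \tag{2.12}$$

The left-hand side is holomorphic in ${\rm Im}\,x>0$. By (2.11), $u$ has no poles there when $t$ is generic. In the integral defining $\hat u(\kappa)$, we may therefore move the path to ${\rm Im}\,x=\ell$ along the vertical segments. This shows that ${\rm spec}\,u\subset\kappa_0+\Gamma$, for generic $t$ and hence for all $t$ by continuity.

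Let $\phi_k=L^ku$ and $\psi_k=\Pi(\bar u\phi_k)$. Suppose that ${\rm spec}\,\phi_k\subset\kappa_0+\Gamma$ on $J$. By lemma 1.1,

$$2uD\psi_k=D^2\phi_k-T\phi_k.$$

Continue this identity to the line ${\rm Im}\,x=\ell$ and divide by $u$. We obtain ${\rm spec}\,\psi_k\subset\Gamma$. Hence $\phi_{k+1}=D\phi_k-u\psi_k$ has spectrum in $\kappa_0+\Gamma$. By induction this holds for all $k$. In particular, $s=\psi_0$ has spectrum in $\Gamma$.

*Step 3: a recursion.* Fix a generic $t$. Put

$$\mu=M(s),\qquad \tau=\exp\big(D^{-1}(\mu-s)\big),\qquad h_k=\tau\phi_k.$$

Then ${\rm spec}\,h_k\subset\kappa_0+\Gamma$. From $D\tau=(\mu-s)\tau$ and $|u|^2=s+\bar s-\mu$, we get

$$h_{k+1}=Dh_k-\bar s\,h_k+h_0\,(1-\Pi)(\bar u\phi_k).$$

Neither $\bar s$ nor $(1-\Pi)(\bar u\phi_k)$ has positive frequencies. Any upper bound for ${\rm spec}\,h_0$ is therefore an upper bound for every ${\rm spec}\,h_k$. If such a bound exists, all the $h_k$ have their frequencies in one finite set, and (b) follows.

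*Step 4: the upper bound.* Write $w^\sharp(x)=\overline{w(\bar x)}$. The formula $s=uu^\sharp-s^\sharp+\mu$ continues $s$ meromorphically to ${\rm Im}\,x<0$, with poles only at the poles of $u$.

By (2.11) and (2.12), at a pole of $u$ of order $m$ the function $\tau_x/\tau={\rm i}(\mu-s)$ has a simple pole with residue $m(m+1)/2$. This is an integer not less than $m$. Hence $\tau$ and $h_0=\tau u$ are entire.

In ${\rm Im}\,x\le-\ell$, the right-hand side of (2.12) is bounded, so $s$ grows at most linearly. In the same region, $s^\sharp$ is bounded and $|uu^\sharp|$ is comparable to $e^{(\kappa_1-\kappa_0)|{\rm Im}\,x|}$. Thus $\kappa_1\le\kappa_0$, and $s$ is bounded there. It is also uniformly bounded on the vertical segments.

Integrate $D\tau=(\mu-s)\tau$ downwards from the points $x_j$, and then horizontally. For some constant $K$, this gives $|h_0|\le Ke^{Ky}$ on each line ${\rm Im}\,x=-y$ with $y\ge\ell$. Moving the path of integration to that line yields

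$$|\hat h_0(\kappa)|\le Ke^{(K-\kappa)y}.$$

Letting $y\to\infty$, we conclude that $\hat h_0(\kappa)=0$ for $\kappa>K$. This completes the proof of theorem 2.1. $\Box$

### 2.3. Nonsingularity of the tau-function

Tests by diagonal scaling, and their derivation by convex separation, come from the theory of the structured singular value [15]. In that theory they are in general only sufficient. The test (2.4) is exact because of the following lemma, proved in appendix C.

For $a,b\in\mathbb C^n$, put $\iota(a,b)=(|a_1|^2,\dots,|a_n|^2,|b_1|^2,\dots,|b_n|^2)$.

**Lemma 2.3.** *The sets*

$$K_W=\{\iota(a,Wa):a\in\mathbb C^n\},\qquad K_A=\{\iota(a,Aa):\|Aa\|=\|a\|\}$$

*are closed convex cones in $\mathbb R^{2n}$.*

**Proof of theorem 2.2.** Condition (2.4) is unchanged when $A$ is replaced by $UAV^*$, so it holds either everywhere or nowhere on $\mathbb T_r$. If it holds and $Wa=Aa$ with $a\ne0$, then

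$$(Aa)^*Y(Aa)<a^*Xa<(Wa)^*Y(Wa),$$

which is impossible. This proves sufficiency.

Conversely, let $\mathbb T_r$ be nonsingular. Suppose that $\iota(a,Wa)=\iota(a',Aa')\ne0$. Then $a'=V^*a$ and $Wa=UAa'$ for some diagonal unitary $U,V$, and so $W-UAV^*$ is singular. It follows that $K_W\cap K_A=\{0\}$.

The compact convex section $\|a\|=1$ of $K_W$ can thus be strictly separated from $K_A$. That is, there are real diagonal $X,Y$ such that the functional $b^*Yb-a^*Xa$ is positive on this section and nonpositive on $K_A$. Hence $X<W^TYW$, and the form $X-A^*YA$ is nonnegative on $\ker(I-A^*A)$.

Add a small positive multiple of $I$ to $X$. This preserves $X<W^TYW$ and makes $X-A^*YA$ positive definite on that kernel. Now add $\lambda I$ to both $X$ and $Y$. The form $W^TYW-X$ does not change, whereas $X-A^*YA$ gains the nonnegative term $\lambda(I-A^*A)$. By compactness of the unit sphere, it is positive definite for large $\lambda$. $\Box$

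There is also a sufficient condition in closed form for every $n$.

**Proposition 2.1.** *The torus $\mathbb T_r$ is nonsingular if, for some real $z$,*

$$\sum_{j=1}^n(1-r_j^2)\,\frac{(z-q_j)(z-p_j)}{k_j}<0. \tag{2.13}$$

**Proof.** Some term of the sum is negative, so $q_m<z<p_m$ for some $m$. Put

$$\rho_j=|\beta_j|,\qquad w_j=\frac{k_j}{|(z-q_j)(z-p_j)|}.$$

Then (2.13) reads $\rho_m^2/w_m>\sum_{j\ne m}\rho_j^2/w_j$.

Suppose that $b=Wa=Aa$ with $a\ne0$, at some point of $\mathbb T_r$. Run (2.5) with $y_0=0$. Then $y_n=0$, because $\|b\|=\|a\|$. Put

$$E_j=|a_j|^2+|y_{j-1}|^2=|b_j|^2+|y_j|^2.$$

With $v=(Q-z)^{-1}c$, we have $(R-z)^{-1}-(Q-z)^{-1}=-vv^T/\Delta(z)$. This matrix is nonnegative, since $\Delta(z)<0$. Evaluating it on $a$ gives

$$0\le\sum_j\Big(\frac{|b_j|^2}{p_j-z}-\frac{|a_j|^2}{q_j-z}\Big)=w_mE_m-\sum_{j\ne m}w_jE_j-\sum_{j=1}^{n-1}\frac{(q_{j+1}-p_j)|y_j|^2}{(p_j-z)(q_{j+1}-z)}.$$

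The last sum is nonnegative. Hence $\sum_{j\ne m}w_jE_j\le w_mE_m$, and in particular $E_m>0$.

The recursion (2.5) and its inverse give $\big||y_j|-|y_{j-1}|\big|\le\rho_j\sqrt{E_j}$. Summing from both ends,

$$|y_{m-1}|+|y_m|\le\sum_{j\ne m}\rho_j\sqrt{E_j}.$$

Moreover,

$$\rho_m^2E_m=|\bar\alpha_my_{m-1}-y_m|^2+\rho_m^2|y_{m-1}|^2\le(|y_{m-1}|+|y_m|)^2.$$

The Cauchy–Schwarz inequality now yields $\rho_m^2E_m\le w_mE_m\sum_{j\ne m}\rho_j^2/w_j$. This contradicts (2.13). $\Box$

### 2.4. Proof of theorem 2.3

Suppose that $f$ is bounded away from zero on $\mathbb R\times J$. The function $t\mapsto\inf_x|f(x,t)|$ is continuous, so $J=\mathbb R$. Every derivative of $u$ is a bounded trigonometric sum divided by a power of $f$. Hence (i) holds.

Otherwise, $f(x_k,t_k)\to0$ along a sequence in $\mathbb R\times J$. After passing to a subsequence, $A(x_k,t_k)$ converges. The functions $f_k(x)=f(x_k+x,t_k)$ then converge, locally uniformly in $\mathbb C$, to an exponential sum $f_\infty$ with $f_\infty(0)=0$. Its constant term is $\det W$, so $f_\infty\not\equiv0$.

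Assume that $u$ is bounded. By (2.10), $Df_k/f_k$ belongs to $\mathcal W_+$, and its real part on $\mathbb R$ is $(\mu-|u|^2)/2$. The Poisson formula bounds this real part in the upper half-plane, uniformly in $k$. The bound passes to $Df_\infty/f_\infty$. But if the zero of $f_\infty$ at the origin has order $m$, then

$$(Df_\infty/f_\infty)({\rm i}y)\sim-m/y\qquad(y\to0^+).$$

This is a contradiction, so (ii) holds.

On a nonsingular torus, $|f|$ has a positive minimum, and so (2.4) implies (i). By Kronecker's theorem, the first independence assumption makes the $(x,t)$-orbit (1.6) dense in $\mathbb T_r$. The second makes the $x$-orbit dense at each fixed time. The remaining assertions now follow from theorem 2.2. $\Box$

## 3. Explicit examples

In this section, $\alpha_j$ and $\beta_j$ denote the rotating quantities (1.7).

### 3.1. One-gap solution

Here $W=1$ and $c_1=\sqrt{k_1}$, so

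$$u=\frac{\sqrt{k_1}\,\beta_1}{1-\alpha_1}. \tag{3.1}$$

The torus is nonsingular exactly when $r_1<1$. This is a plane wave if $r_1=0$. Otherwise it is the one-phase solution of [3], up to a Galilean boost.

### 3.2. Two-gap solution

The matrix $W$ is a rotation, with $W_{11}=W_{22}=w$ and $W_{21}=-W_{12}=w'$. Here $w,w'>0$ and

$$w^2=1-w'^2=\frac{(q_2-p_1)(p_2-q_1)}{(q_2-q_1)(p_2-p_1)}.$$

Formula (2.1) becomes

$$u=\frac{\beta_1(d_1-c_1\alpha_2)+\beta_2(d_2\bar\alpha_1-c_2)}{1-w(\alpha_1+\alpha_2)+\alpha_1\alpha_2+w'\bar\beta_1\beta_2}. \tag{3.2}$$

The last term of the denominator is absent from the two-phase solution of [3]. It carries a third phase $\theta(p_2)-\theta(q_1)$, in addition to $\xi_1$ and $\xi_2$.

**Proposition 3.1.** *For $n=2$, the torus $\mathbb T_r$ contains a singular point if and only if*

$$\frac{|r_1-w|}{1-wr_1}\le r_2\le\frac{r_1+w}{1+wr_1}. \tag{3.3}$$

*If $r_1=\tanh s_1$, $r_2=\tanh s_2$ and $w=\tanh s_0$, this says that $s_0,s_1,s_2$ are the sides of a triangle, possibly degenerate.*

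**Proof.** The argument of $\bar\beta_1\beta_2$ is free. So $f$ has a zero on $\mathbb T_r$ exactly when the left-hand side of the identity

$$|1-w(\alpha_1+\alpha_2)+\alpha_1\alpha_2|^2-w'^2|\beta_1\beta_2|^2=|\alpha_1-w+\bar\alpha_2(1-w\alpha_1)|^2$$

can vanish. The identity itself follows from

$$|a+\alpha_2b|^2-|b+\bar\alpha_2a|^2=(|a|^2-|b|^2)(1-|\alpha_2|^2),$$

with $a=1-w\alpha_1$ and $b=\alpha_1-w$.

Its right-hand side can vanish exactly when $r_2=|\alpha_1-w|/|1-w\alpha_1|$ for some $\alpha_1$ of modulus $r_1$. The range of this quotient is the interval in (3.3). The addition formula for $\tanh$ turns (3.3) into $|s_1-s_0|\le s_2\le s_1+s_0$. $\Box$

The nonsingular tori with $r_1,r_2<1$ thus fill three regions, according to which length exceeds the sum of the other two. The solution of [3] lies on the edge $s_1=\infty$ of one of them. The region $s_0>s_1+s_2$ surrounds the point $r_1=r_2=0$, which is a periodic travelling wave on a nonzero background of the kind studied in [5, 7].

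## 4. Reductions of the multiphase solution

### 4.1. The $N$-phase solution of Matsuno

Mark the parameters of [3, theorem 2.1] with tildes, and put

$$n=N,\qquad q_j=-\tilde p_{N+1-j},\qquad p_j=-\tilde q_{N+1-j}.$$

Then $q_n=0$. After the order of the indices is reversed, the matrix $F$ of [3] equals

$${\rm diag}(c)^{-1}\big(W^T-A(x,t)^{-1}\big)\,{\rm diag}(d)^{-1}.$$

Here $A$ is diagonal, with $r_1=\dots=r_{n-1}=1$ and $r_n=e^{-k_n\tilde\rho}$.

The solution of [3] is $\tilde g_0(1,\dots,1)F^{-1}\epsilon_n$, where $\epsilon_n$ is the last unit vector. Use

$$(W^T-A^{-1})^{-1}=-W(W-A)^{-1}A,\qquad W^Td=c.$$

The solution then becomes (2.1) with $\eta=-\tilde g_0c_n\alpha_n\epsilon_n$. The value of $|\tilde g_0|$ in [3] gives $\|\eta\|^2=1-r_n^2$, as required.

Only one term of (2.13) survives in this case, so the torus is nonsingular. By theorem 2.3, these solutions are global and all their derivatives are uniformly bounded. Unlike the multisolitons, they show no growth of local Sobolev norms. This answers the question in [3] for that family, and theorem 2.3 gives the alternative for all the others.

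A Galilean boost shifts all the $p_j,q_j$ by one constant. With boosts included, the family of [3] has $3n+2$ real parameters and lies on tori of dimension $n+1$. The full family has $5n$ parameters.

For any spectral parameters, (2.13) holds on a nonempty open set of $r\in(0,1)^n$. Take such an $r$, with rationally independent $p_j,q_j$. By the uniqueness in theorem 2.1, the closure of the set of translates of $u$ is then a torus of dimension $2n$. For $n\ge2$, the same uniqueness shows that $u$ is not a boosted solution of [3] for any $N$.

### 4.2. Periodic solutions

By uniqueness and (1.7), the solution (2.1) has period $2\pi$ in $x$ exactly when

$$k_j\in\mathbb Z\quad\text{whenever }\alpha_j\ne0,\qquad\qquad p_j+\sum_{l<j}k_l\in\mathbb Z\quad\text{whenever }\beta_j\ne0.$$

Together with (2.2), these conditions parametrize the periodic finite-gap solutions, which were described through algebraic constraints in [7].

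## 5. Concluding remarks

We have shown that (2.1) exhausts the multiphase solutions of (1.1), and that (2.4) characterizes their nonsingular tori. The following problems are not settled here.

1. For $n\ge3$, the criterion (2.4) is a matrix inequality. We do not have a closed form comparable to (3.3).

2. Solitons and breathers on multiphase backgrounds, such as those of [5, 6], are not almost periodic. They lie outside theorem 2.1, and it is natural to seek their classification through long-wave limits of (2.1).

3. The derivation of the Riccati equation (2.7) uses the finiteness of the number of gaps. An operator version might give an inverse spectral transform for general almost periodic data.

## Appendix A. Proof of lemma 1.1

Put $u_1=Du$, $u_2=D^2u$ and $V=2D\Pi|u|^2$, and regard functions as multiplication operators. The Leibniz rule gives

$$[D^2,u\Pi\bar u]=u_2\Pi\bar u-u\Pi\bar u_2+2(u_1D\Pi\bar u-uD\Pi\bar u_1),$$

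$$[D,uD\Pi\bar u]=u_1D\Pi\bar u-uD\Pi\bar u_1,$$

$$[uD\Pi\bar u,\,u\Pi\bar u]=u\Pi(D|u|^2)\Pi\bar u.$$

Therefore

$$[B,L]=-u_2\Pi\bar u+u\Pi\bar u_2+2u\Pi(D|u|^2)\Pi\bar u.$$

On the other hand, $Tu=u_2-Vu$ gives

$$[T,L]=-u_2\Pi\bar u+u\Pi\bar u_2+u(V\Pi-\Pi\bar V)\bar u.$$

Since $V\in\mathcal W_+$, we have $V\Pi=\Pi V\Pi$ and $\Pi\bar V=\Pi\bar V\Pi$. Also $V-\bar V=2D|u|^2$. Hence $[T-B,L]=0$, which is the first assertion. The second follows from the symmetry of $B$. $\Box$

## Appendix B. Proof of lemma 2.1

Solving (2.5) gives

$$y_{j-1}=y_0\prod_{m<j}\bar\alpha_m-\sum_{l<j}a_l\bar\beta_l\prod_{l<m<j}\bar\alpha_m,$$

and hence $b=Aa+y_0\eta$. Each step of (2.5) is unitary, so the map $(a,y_0)\mapsto(b,y_n)$ is unitary. This gives the norm identity and $AA^*+\eta\eta^*=I$.

Conversely, let $A$ be lower triangular with $AA^*+\eta\eta^*=I$. The rows of the matrix $(\eta\,|\,A)$ are then orthonormal. The first row is $(\beta_1,\alpha_1,0,\dots,0)$ for a unique $(\alpha_1,\beta_1)\in S^3$. Orthogonality to this row means that

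$$(\eta_j,A_{j1})=\eta_j'\,(\bar\alpha_1,-\bar\beta_1),\qquad j\ge2,$$

for unique numbers $\eta_j'$. Let $A'$ be $A$ with its first row and column deleted. The rows of $(\eta'\,|\,A')$ are again orthonormal. Induction on $n$ gives (1.5), with unique parameters. $\Box$

## Appendix C. Proof of lemma 2.3

Both sets are cones. Both are closed, being images of linear subspaces of $\mathbb C^n$ under proper maps. It remains to prove convexity.

### C.1. The cone $K_W$

The formula

$$h(z)=\prod_l(z-q_l)\,\sum_j\frac{c_ja_j}{z-q_j}$$

identifies $\mathbb C^n$ with the complex polynomials of degree at most $n-1$. The numbers $a_j$ and $(Wa)_j$ are fixed nonzero multiples of $h(q_j)$ and $h(p_j)$. Hence $K_W$ is a linear image of the set of polynomials $|h|^2$ on $\mathbb R$. That set consists of all nonnegative real polynomials of degree at most $2n-2$, and it is convex.

### C.2. The cone $K_A$

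Run (2.5) with $y_0=0$. Then $\|Aa\|=\|a\|$ means that $y_n=0$. Let $(a',b',y')$ and $(a'',b'',y'')$ be two such solutions. We construct a third whose squared moduli are the sums of theirs.

Suppose that $|y_{j-1}|^2=|y'_{j-1}|^2+|y''_{j-1}|^2$, as holds for $j=1$. Choose $|a_j|^2=|a_j'|^2+|a_j''|^2$. By the Cauchy–Schwarz inequality,

$$|a_j'\bar y'_{j-1}+a_j''\bar y''_{j-1}|\le|a_j|\,|y_{j-1}|.$$

The argument of $a_j$ can therefore be chosen so that

$${\rm Re}(\alpha_j\bar\beta_ja_j\bar y_{j-1})={\rm Re}\big(\alpha_j\bar\beta_j(a_j'\bar y'_{j-1}+a_j''\bar y''_{j-1})\big).$$

Then $|b_j|^2=|b_j'|^2+|b_j''|^2$. Unitarity of the $j$th step gives $|y_j|^2=|y_j'|^2+|y_j''|^2$, which continues the induction. At the end, $y_n=0$. Thus $K_A$ is closed under addition, and hence convex. $\Box$
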